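\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cay}{Cay}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1. #2}\ }
\newcommand{\case}[2]{\par\medskip\noindent\emph{Case #1. #2}\ }

\begin{document}

\title[Commutator subgroups that are abelian $p$-groups]{Hamiltonian cycles in Cayley graphs on groups whose commutator subgroup is an abelian $p$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

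\begin{abstract}
Suppose the commutator subgroup $G'$ of a finite group $G$ is an abelian $p$-group, with $p$ odd. Let $S$ be a symmetric generating set with at least four elements and no involutions. We show that $\Cay(G;S)$ has a hamiltonian cycle if some $a\in S$ has order at least $40$ modulo $G'$, and the elements of $S\setminus\{a^{\pm1}\}$ are distinct modulo $\gen{a}G'$. In particular, if $|G|$ is odd, and $G/G'$ is noncyclic of order at least $1600$, then every connected Cayley graph of degree $4$ on $G$ is hamiltonian. The rank and the exponent of $G'$ are arbitrary. The case where $G'$ is cyclic was settled, for all generating sets, by K.~Keating and D.~Witte in 1985.
\end{abstract}

\maketitle

\section{Introduction}

If $K$ is an abelian, normal subgroup of a finite group $G$, then every flow on $\Cay(G/K;S)$ has a \emph{voltage} in $K$. (Terminology is explained in Section~\ref{Prelim}.) A hamiltonian cycle whose voltage generates $K$ lifts to a hamiltonian cycle of $\Cay(G;S)$. This is the Factor Group Lemma, a basic tool in work on the conjecture that all connected Cayley graphs with at least three vertices are hamiltonian \cite{WG}. It is therefore useful to know that the quotient has many hamiltonian cycles, as in the following theorem.

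\begin{thm}[Locke--Witte \cite{LW}, Morris--Morris--Moulton \cite{MMM}]\label{flows}
In a connected Cayley graph of degree at least $5$ on a finite abelian group, every flow whose edge-flows have an even sum is a sum of oriented hamiltonian cycles.
\end{thm}

The same papers give the exact answer in smaller degrees. Theorem~\ref{flows} implies that every connected regular cover of such a graph is hamiltonian, provided that the covering group has odd prime order. For covers that are themselves Cayley graphs, more is known.

\begin{thm}[Keating--Witte \cite{KW}, extending \cite{Du,Ma}]\label{KW}
If $G'$ is a cyclic $p$-group, and $|G|\ge3$, then every connected Cayley graph on $G$ is hamiltonian.
\end{thm}

This has been extended to other cyclic commutator subgroups \cite{GM,Mpq,M2p}. But when $G'$ is not cyclic, no voltage generates it, however many hamiltonian cycles the quotient may have. The main result that allows $G'$ to have large rank is Witte's theorem on $p$-groups \cite{Wi}. Its method also applies when the generators all lie in one coset of a normal $p$-subgroup \cite{M2gen}, and to vertex-transitive graphs of prime-power order \cite{MMMir}. For arbitrary groups, recent work provides hamiltonian cycles when the degree is at least $|G|^{1-c}$ \cite{BDMP}, and otherwise provides long cycles \cite{LM,MZ}.

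We remove the word ``cyclic'' from Theorem~\ref{KW}, in favour of ``abelian,'' under hypotheses on $S$ that concern only its image in $G/G'$ and the absence of involutions.

\begin{thm}\label{main}
Suppose $S$ is a symmetric generating set of a finite group $G$, with $e\notin S$, and $a\in S$, such that
\begin{itemize}
\item $G'$ is an abelian $p$-group, for some odd prime $p$,
\item $|S|\ge4$, and $S$ contains no involutions,
\item the order of $a$ modulo $G'$ is at least $40$, and
\item the elements of $S\setminus\{a^{\pm1}\}$ lie in distinct cosets of $\gen{a}G'$.
\end{itemize}
Then $\Cay(G;S)$ has a hamiltonian cycle.
\end{thm}

In a group of odd order, the last hypothesis follows from irredundancy modulo $G'$.

\begin{cor}\label{odd}
Suppose $|G|$ is odd, and $G'$ is an abelian $p$-group.
\begin{enumerate}
\item Let $s_1,\dots,s_k$ generate $G$, with $k\ge2$. If their images are an irredundant generating sequence of $G/G'$, and one of the images has order at least $40$, then $\Cay(G;s_1^{\pm1},\dots,s_k^{\pm1})$ is hamiltonian.
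\item If $G/G'$ is noncyclic, of order at least $1600$, then every connected Cayley graph of degree $4$ on $G$ is hamiltonian.
\end{enumerate}
\end{cor}

The theorem also covers groups of even order. For example, it applies to every generating pair of the group of upper triangular matrices in $\mathrm{GL}_2(q)$, for odd $q\ge41$. It applies to every generating pair of the wreath product $\Z_p\wr(\Z_m\times\Z_m)$, for $m\ge40$ and any odd prime $p\nmid m$. In this example, $G'$ has rank $m^2-1$.

\begin{rmk}
We do not prove that \emph{all} connected Cayley graphs on these groups are hamiltonian. The argument does not handle generators that lie in $G'$, small quotients $G/G'$, or the prime $2$.
\end{rmk}

As in \cite{Wi}, we descend through a chain of subgroups that need not be normal. We also use the old device of merging two cycles along a $4$-cycle \cite{RS}. The quotient $\Cay(G/G';S)$ is rich in $4$-cycles, but they open up as we descend. The main point is that a single $4$-cycle can be given up in exchange for all of the voltage carried by its edges, even when this is a noncyclic group. Because $G'$ is abelian, the exchange produces several copies of the remaining configuration, all with the same voltages. One copy is used for the next exchange, and the others multiply.

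The paper is arranged as follows. Section~\ref{Prelim} fixes notation. Section~\ref{Switch} proves the exchange just described. Section~\ref{Gadget} shows how to repeat it, and how to finish the descent. Section~\ref{Cyl} constructs the configuration to which it is applied. It then remains to obtain two copies of this configuration. Section~\ref{Low} does so when $G'$ is generated by voltages in a narrow strip, and Section~\ref{High} treats the other case. Theorem~\ref{main} follows from Theorem~\ref{KW} and Propositions~\ref{low} and~\ref{high}.

\section{Preliminaries}\label{Prelim}

\begin{assump}
From now on, $G$, $S$, $a$, and $p$ are as in Theorem~\ref{main}. In view of Theorem~\ref{KW}, we assume that $G'$ is not cyclic.
\end{assump}

\begin{notation}\
\begin{itemize}
\item $K=G'$ is written additively. The group $G/K$ acts on it by conjugation, and $x$ denotes the action of $a$.
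\item $S'=S\setminus\{a^{\pm1}\}$.
\item $m\ge40$ is the order of $a$ modulo $K$, and $n=|G:\gen{a}K|$. Each $s\in S'$ differs from $s^{-1}$ modulo $\gen{a}K$, so its order in $G/\gen{a}K$ is at least $3$. Hence $n\ge3$.
\item $X=\Cay(G;S)$ has vertex set $G$, with $g$ adjacent to $gs$ for $s\in S$.
\item For $L\le K$, the graph $X_L$ is the quotient of $X$ by the left action of $L$. Thus $X_0=X$.
\item $B=X_K=\Cay(G/K;S)$.
\end{itemize}
All of these graphs are simple, and $X_{L'}\to X_L$ is a regular cover with group $L/L'$, for $L'\le L$. A \emph{copy} of a subgraph $\Delta$ is a subgraph of a cover that projects isomorphically onto $\Delta$.
\end{notation}

\begin{defn}
A closed walk in $X_L$ lifts to a walk in $X$ from some $g$ to $kg$, with $k\in L$. We call $k$ its \emph{voltage}. Since $K$ is abelian, this defines a homomorphism $\nu$ from the integral flows on $X_L$ to $L$, and projecting a flow does not change its voltage. For a subgraph $\Delta$, let $\nu(\Delta)$ be the group of voltages of flows on $\Delta$. (For an oriented cycle, $\nu$ denotes the voltage itself.) We have $\nu(B)=K$, because $X$ is connected.
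\end{defn}

The following facts are standard (see \cite{GT}), and will be used without comment.

\begin{obs}
Suppose $L'\le L\le K$, and $\Delta$ is a subgraph of $X_L$.
\begin{enumerate}
\item If $\nu(\Delta)\le L'$, then the preimage of $\Delta$ in $X_{L'}$ consists of $|L:L'|$ disjoint copies of $\Delta$.
\item If $\Delta$ is connected, then this preimage is connected if and only if $L'+\nu(\Delta)=L$. In particular, if the voltage of a hamiltonian cycle of $X_L$ generates $L$, then $X$ is hamiltonian.
\item If $\Delta_0$ is a connected, spanning subgraph of $\Delta$, then $\nu(\Delta)$ is generated by $\nu(\Delta_0)$ and one element for each remaining edge $r$, namely the voltage of any cycle through $r$ in $\Delta_0+r$.
\end{enumerate}
\end{obs}

\begin{defn}
The $a$-edges of $B$ form $n$ cycles of length $m$, called \emph{rows}. The other edges are \emph{rungs}. The $m$ translates of a rung by powers of $a$ form a \emph{ladder}. Two consecutive rungs of a ladder lie on a $4$-cycle, called a \emph{square} of the ladder.
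\end{defn}

The last hypothesis of Theorem~\ref{main} implies that each ladder joins two different rows, and that no two ladders join the same pair of rows.

\section{Removing a switch}\label{Switch}

\begin{defn}
A \emph{system} in $X_L$ is a pair $(F,\Sigma)$, such that
\begin{itemize}
\item $F$ is a union of disjoint cycles (not necessarily spanning), and
\item $\Sigma$ is a set of edge-disjoint $4$-cycles, called \emph{switches}, each of which has two opposite edges in $F$, and its other two edges outside $F$.
\end{itemize}
To \emph{flip} a switch is to replace its two edges in $F$ by the other two. This gives another system with the same graph $F\cup\Sigma$. The system is \emph{connected} if $F\cup\Sigma$ is connected. A switch is \emph{free} if $F\cup\Sigma$ is connected even after the four edges of the switch are removed.

The \emph{link graph} has a vertex for each cycle of $F$. For each switch, it has an edge (possibly a loop) joining the cycles that contain the two $F$-edges of the switch.
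\end{defn}

\begin{obs}\label{basic}
Let $(F,\Sigma)$ be a connected system.
\begin{enumerate}
\item\label{tree} Flipping a switch that is not a loop merges two cycles. So flipping the switches of a spanning tree of the link graph turns $F$ into a single cycle.
\item\label{discard} Any switch can be discarded without losing connectivity, provided that we first flip it if it is a bridge.
\item\label{free} A switch $D$ is free if $F\cup(\Sigma\setminus\{D\})$ is connected and has a cycle that contains exactly one of the two $F$-edges of $D$. (Remove the other $F$-edge first; it lies on a cycle of $F$.) In particular, $D$ is free if it is neither a loop nor a bridge of the link graph.
\end{enumerate}
\end{obs}

\begin{lem}\label{remove}
Suppose $(F,\Sigma)$ is a system in $X_L$, and $L'\le L$, such that
\begin{itemize}
\item $D\in\Sigma$ is free,
\item $L'$ contains the voltage of every switch other than $D$, and
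\item $L'+\nu(F\cup\Sigma)=L$.
\end{itemize}
Then there is a connected system $(F',\Sigma')$ in $X_{L'}$, whose vertex set is the preimage of $V(F)$, such that
\begin{enumerate}
\item $\Sigma'$ consists of all lifts of the switches other than $D$, and
\item $F'$ agrees with the preimage of $F$, except on lifts of edges of $D$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $|L:L'|$. Let $R$ be the connected graph $(F\cup\Sigma)-E(D)$. Form $R_0$ by adding the two $F$-edges of $D$ to $R$, and form $R_1$ by adding the other two. Then $\nu(F\cup\Sigma)=\nu(R_0)+\nu(R_1)$, and flipping $D$ interchanges $R_0$ with $R_1$.

\case{1}{Assume $L/L'$ is cyclic.}
The subgroups of a cyclic $p$-group are nested, so we may assume $L'+\nu(R_0)=L$. Then the preimage of $R_0$ is connected. Let $F'$ be the preimage of $F$.

\case{2}{Assume $L/L'$ is not cyclic.}
Some subgroup $M$ of index $p$ in $L$ contains both $L'$ and the voltage of $D$. We may assume $\nu(R_0)\not\le M$, so the preimage $\widetilde R_0$ of $R_0$ in $X_M$ is connected. Define a system $(\widetilde F,\widetilde\Sigma)$ in $X_M$ by taking the preimage of $F$, all lifts of the switches other than $D$, and just one lift $\widetilde D$ of $D$.

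We claim that $\widetilde D$ is free. If $\nu(R)\not\le M$, then the preimage of $R$ is already connected. Otherwise, this preimage consists of $p$ copies of $R$. Since $\nu(R_0)\not\le M$, the $p$ lifts of one of the $F$-edges of $D$ join these copies in a ring. Only one of these lifts belongs to $\widetilde D$, so the claim follows.

Next, we show that
\[\nu(\widetilde F\cup\widetilde\Sigma)=\nu(F\cup\Sigma)\cap M.\]
Let $f$ be a flow on $F\cup\Sigma$ with $\nu(f)\in M$. Each of the two edges $r$ of $\widetilde D$ outside $\widetilde F$ lies on a cycle of $\widetilde R_0+r$. By subtracting multiples of the projections of these two cycles, we may assume $f$ is a flow on $R_0$. It is then the flow of a closed walk in $R_0$, and this lifts to a closed walk in $\widetilde R_0$, because its voltage is in $M$. This proves one inclusion, and the other is clear.

Since $L'\le M$, it follows that $L'+\nu(\widetilde F\cup\widetilde\Sigma)=M$. So the induction hypothesis applies.
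\end{proof}

Orientations will be needed at one point in Section~\ref{High}.

\begin{obs}\label{orient}
Suppose the cycles of $F$ are directed. Call a switch \emph{coherent} if its two $F$-edges agree with the same cyclic orientation of the switch. Flipping it amounts to subtracting this oriented $4$-cycle from the flow $F$. Thus the switch remains coherent, and every other edge keeps its direction. Flipping a coherent loop splits a cycle into two, each containing one of the new edges.

The proof of Lemma~\ref{remove} only lifts, flips, and discards. Hence, if all switches are coherent, then that lemma and Observation~\ref{basic}(\ref{tree}) preserve the direction of every edge that does not lie over a switch.
\end{obs}

\section{Gadgets that occur twice}\label{Gadget}

\begin{defn}
A \emph{gadget} is a subgraph $\Gamma$ of $B$ that is made up of
\begin{itemize}
\item some cycles, called \emph{tiles}, and one or two paths, called \emph{strands}, all disjoint, and
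\item some edge-disjoint switches for the union of the tiles and strands, none of which contains an endpoint of a strand.
\end{itemize}
Let $H(\Gamma)$ be the link graph, with all strands represented by a single vertex. We require $H(\Gamma)$ to be connected.

We say that $\Gamma$ \emph{occurs $r$ times at level $L$, on the cycle $Z$}, if $X_L$ contains $r$ disjoint copies of $\Gamma$, such that $Z$ contains all of their strands, and $Z$ together with all of their tiles is a $2$-factor of $X_L$.
\end{defn}

The tiles of any one copy can be merged into its strands. So a gadget that occurs $r$ times also occurs $r-1$ times.

\begin{defn}
Let $D$ be a switch of $\Gamma$ that is neither a loop nor a bridge of $H(\Gamma)$. To \emph{delete} $D$ is to discard it, together with its two edges that are not on tiles or strands. To \emph{contract} $D$ is to flip it and then discard it in the same way. In either case, the resulting gadget $\Gamma'\subset\Gamma$ is a \emph{reduction} of $\Gamma$. Its graph $H(\Gamma')$ is the corresponding minor of $H(\Gamma)$.
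\end{defn}

\begin{lem}\label{twice}
If $\Gamma$ occurs twice at level $\nu(\Gamma)$, then each reduction $\Gamma'$ occurs twice at level $\nu(\Gamma')$.
\end{lem}

\begin{proof}
If $\nu(\Gamma')=\nu(\Gamma)$, perform the reduction in both copies. Otherwise, perform it only in the second copy, and consider the system that consists of the cycle $Z$, with the tiles and switches of the first copy. Its link graph is $H(\Gamma)$, so $D$ is free. Apply Lemma~\ref{remove} with $L'=\nu(\Gamma')$, and merge the resulting system into one cycle. The preimage of the second copy has not been touched, and it consists of at least $p$ copies of $\Gamma'$.
\end{proof}

\begin{defn}
A gadget $\Gamma$ with exactly one tile $T$ is \emph{terminal} if either
\begin{itemize}
\item[(I)] it has only one switch $D$, and $\nu(T)\notin\gen{\nu(D)}$; or
\item[(II)] it has exactly two switches, both of which join $T$ to the same strand, and $\nu(\Gamma)$ is generated by the voltage of the difference of the two paths that are obtained by flipping one switch or the other.
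\end{itemize}
\end{defn}

\begin{lem}\label{finish}
Suppose $\Gamma$ is terminal, and let $L=\nu(\Gamma)$. Then $X$ is hamiltonian in each of the following situations:
\begin{enumerate}
\item $\Gamma$ is of type {\rm(II)}, and occurs once at level $L$.
\item $\Gamma$ is of type {\rm(I)}, and occurs twice at level $L$.
\item $\Gamma$ is of type {\rm(I)}, and occurs once at level $L$, on a cycle whose voltage generates $L/\gen{\nu(D)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) There are two hamiltonian cycles in $X_L$ whose voltages differ by a generator of the cyclic $p$-group $L$. So one of the two voltages generates $L$. (This exchange is of the kind used in \cite{Ma} and \cite[\S6]{MMM}.)

(2), (3) Orient $T$ and $D$ so that their common edge cancels, and let $\tau=\nu(T)$ and $c=\nu(D)$. Then $L=\gen{\tau,c}$, and $q=|L:\gen c|$ is a multiple of $p$. Merging the $i$th copy of $T$ into $Z$ adds $\epsilon_i(\tau+c)$ to the voltage, where $\epsilon_i=\pm1$. Merging all of the copies gives a hamiltonian cycle of $X_L$; let $z$ be its voltage.

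We may assume that $z$ does not generate $L$. Then
\begin{equation}\label{qz}
qz\in\gen{pc}.
\end{equation}
Indeed, if $L$ is cyclic, then $z\in pL$ and $qL=\gen c$. If $L$ is not cyclic, then $q\tau$ does not generate $\gen c$, so $qL\le\gen{pc}$.

For a nonempty set $I$ of copies, let $Z_I$ be the cycle obtained by merging only the tiles that are not in $I$. Its voltage is $z-\sigma(\tau+c)$, where $\sigma=\sum_{i\in I}\epsilon_i$. We can choose $I$ so that $p\nmid\sigma$ and this voltage generates $L/\gen c$. In (3), that is the hypothesis. In (2), the available values of $\sigma$ include either $\epsilon_1$ and $2\epsilon_1$, or $1$ and $-1$. Since $p$ is odd and $\tau$ generates $L/\gen c$, one of the two values is suitable.

In $X_{\gen c}$, the cycle $Z_I$ lifts to a single cycle, and so does each tile in $I$. The switches lift to $4$-cycles. Flip one lift of each switch in $I$. The result is a hamiltonian cycle of $X_{\gen c}$, with voltage
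\[q\bigl(z-\sigma(\tau+c)\bigr)+\sigma(q\tau+c)=qz+\sigma(1-q)c.\]
By \eqref{qz}, this generates $\gen c$.
\end{proof}

When there is only one copy, freedom in the choice of $Z$ can take the place of the second.

\begin{lem}\label{once}
Suppose $\Gamma'$ is a reduction of $\Gamma$ at the switch $D$, such that
\begin{itemize}
\item $\nu(\Gamma')\ne\nu(\Gamma)=K$,
\item if $D$ is contracted, then at most one strand of $\Gamma$ meets the switches, and
\item for each subgroup $M\ge\nu(\Gamma')$ of index $p$ in $K$, the gadget $\Gamma'$ occurs once at level $K$, on a cycle $Z$ with $\nu(Z)\notin M$.
\end{itemize}
Then $\Gamma'$ occurs twice at level $\nu(\Gamma')$.
\end{lem}

\begin{proof}
If $K/\nu(\Gamma')$ is cyclic, then $Z$ lifts to a single cycle at level $\nu(\Gamma')$, and we are done. Otherwise, choose $M$ to contain $\nu(D)$ as well. In $X_M$, the preimage $\widetilde Z$ of $Z$ is a cycle, and $\Gamma'$ occurs $p$ times on it. Let $\widetilde D$ be a lift of $D$, and let $\Gamma_1'$ and $\Gamma_2'$ be the copies of $\Gamma'$ that contain its two edges over $\Gamma'$. These copies are distinct, for otherwise $X_M$ would contain a copy of $\Gamma$, although $\nu(\Gamma)\not\le M$.

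Consider the system that consists of $\widetilde Z$, the tiles and switches of $\Gamma'_1$ and $\Gamma'_2$, and the switch $\widetilde D$. It is connected even without $\widetilde D$.

One of the two edges of $D$ in $\Gamma'$ lies on a cycle of $\Gamma'$. This is clear unless the reduction merged a tile into a strand. In that case, because $D$ was not a bridge, another path in $\Gamma'$ joins the inserted part to the rest of the same strand, and this closes the required cycle. The cycle lifts into one of $\Gamma'_1$ and $\Gamma'_2$, so $\widetilde D$ is free, by Observation~\ref{basic}(\ref{free}).

The voltage group of the system is $M$. To see this, let $f$ be a flow on $Z\cup\Gamma$ with voltage in $M$. By subtracting projections of cycles of the system, we may assume that $f$ is a flow on $Z\cup\Gamma'$. Lift the part of $f$ outside $Z$ to $\Gamma'_1$, and complete it to a flow by using edges of $\widetilde Z$. Subtracting the projection of this flow leaves a multiple $kZ$. We have $p\mid k$, since $\nu(Z)\notin M$, so $kZ$ is the projection of a multiple of $\widetilde Z$.

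Now apply Lemma~\ref{remove} with $L'=\nu(\Gamma')$, and merge the result into one cycle. Since $p\ge3$, some copy of $\Gamma'$ in $X_M$ was not used. It lifts to at least $p$ copies, because $M\ne\nu(\Gamma')$.
\end{proof}

\section{A spanning cylinder}\label{Cyl}

In this section, we construct a system in $B$ from which a terminal gadget can be extracted.

\begin{notation}
Let $(s_0,\dots,s_{n-2})$ be the sequence of steps of a hamiltonian path in $\Cay(G/\gen aK;S')$, and put $g_j=s_0\cdots s_{j-1}$.
\begin{itemize}
\item $(i,j)$ denotes the vertex $Ka^ig_j$ of $B$, for $i\in\Z_m$ and $0\le j<n$. It is in \emph{column} $i$ and \emph{row} $j$.
\item \emph{Gap} $j$ is the ladder between rows $j$ and $j+1$.
\item $Y$ is the union of the rows and the gaps. It is a cylindrical grid that spans $B$.
\item $Q(i,j)$ is the square with vertices $(i,j)$, $(i+1,j)$, $(i+1,j+1)$, $(i,j+1)$, oriented in this order. It is in \emph{position} $i$.
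\item $c_j=\nu(Q(0,j))$, so $\nu(Q(i,j))=x^ic_j$.
\end{itemize}
With $\gamma(s)=asa^{-1}s^{-1}\in K$, we have $c_j=g_j\gamma(s_j)$ and $\gamma(s^{-1})=-s^{-1}\gamma(s)$.
\end{notation}

\begin{defn}\label{good}
An ordered pair $(u,v)$ of elements of $K$ is \emph{good}, with \emph{width} $\delta\in\{1,2\}$, if either
\begin{itemize}
\item[(I)] $\delta=1$ and $u\notin\gen{xu}\cap\gen v$, or
\item[(II)] $x^\delta u-v$ generates the group $\gen{x^iu,\,x^iv\mid i\in\Z}$.
\end{itemize}
\end{defn}

\begin{lem}\label{path}
The hamiltonian path can be chosen so that, for some $j$, both $(c_j,c_{j+1})$ and $(c_{j+1},c_j)$ are good.
\end{lem}

\begin{proof}
Write $u\sim v$ if $\gen u=\gen v\ne0$ and $u-v\in\gen{pv}$. This is an equivalence relation on $K\setminus\{0\}$, and it is preserved by automorphisms.

Suppose $(u,v)$ is not good. Then $\gen u$ is $x$-invariant, and $u\in\gen v$. If $\gen v$ is also $x$-invariant, then the failure of (II) means that $v\ne0$ and $xu\equiv x^2u\equiv v$ modulo $\gen{pv}$. This implies $u\sim v$.

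Now assume the lemma is false. For each $s\in S'$, there is a hamiltonian path that begins with $s,s$: traverse the cosets of $\gen s$ one after another, alternately forward and backward. One of $\gen{\gamma(s)}$ and $\gen{s\gamma(s)}$ is therefore $x$-invariant. Since $G/K$ is abelian, both are. Hence
\begin{equation}\label{ss}
\gamma(s)\sim s\gamma(s)\qquad\text{for all }s\in S'.
\end{equation}
Furthermore, for every hamiltonian path, all of the groups $\gen{c_j}$ are $x$-invariant, so $c_j\sim c_{j+1}$ for all $j$.

If $S'=\{s^{\pm1}\}$, then $\gen{\gamma(s)}$ is normal in $G$, so it equals $K$. This contradicts the assumption that $K$ is not cyclic.

Otherwise, fix $s\in S'$. Some hamiltonian path has three consecutive steps $s,t,s^{-1}$. If $s$ does not generate $G/\gen aK$, the path described above will do. If it does, then some $t\in S'$ is congruent to $s^r$, with $2\le r\le n-2$; take $n-1-r$ steps $s$, one step $t$, and $r-1$ steps $s^{-1}$. The three corresponding gaps show that
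\[\gamma(s)\sim s\gamma(t)\sim-t\gamma(s).\]
The first relation and \eqref{ss} give $t\gamma(s)\sim st\gamma(t)\sim s\gamma(t)\sim\gamma(s)$. So $\gamma(s)\sim-\gamma(s)$, which is impossible because $p$ is odd.
\end{proof}

We fix such a path. Note that goodness is not affected by shifting the numbering of the columns.

\begin{defn}\label{standard}
Choose a parity, and an integer $w\ge3$. The gaps of the chosen parity are \emph{bands}, and the other gaps are \emph{seams}. A row that is not in a band is \emph{single}; only rows $0$ and $n-1$ can be single. By Lemma~\ref{path}, there are a band $b$ and an adjacent seam $b'$, such that $(c_b,c_{b'})$ is good, with some width $\delta$. Put
\[t_k=k\quad(0\le k\le3),\qquad t_k=k+\delta-1\quad(4\le k\le2w).\]
The \emph{skeleton} consists of the squares in positions $t_0,t_2,\dots,t_{2w}$ of each band, and in positions $t_1,t_3,\dots,t_{2w-1}$ of each seam. These squares are edge-disjoint, so they form a system with the rows. Flip all of its switches in the bands, and call the result the \emph{standard system}. It has two kinds of cycles:
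\begin{itemize}
\item Each band has $w$ \emph{inner tiles}. The $k$th bounds the rectangle from column $t_{2k-1}$ to column $t_{2k}$.
\item The \emph{outer pieces} are the single rows and, in each band, the boundary of the rectangle from column $t_{2w}+1$ to column $m$.
\end{itemize}
In the link graph, the inner tiles form a grid with $w$ columns. The outer piece of a band is adjacent to the first and last inner tiles of that band. A single row is adjacent to all of the inner tiles of the neighboring band. There are no other edges.
\end{defn}

\begin{defn}
Let $T$ be the second inner tile of band $b$, and put $E=Q(t_4,b)$ and $E'=Q(t_3,b')$. These two switches meet $T$. They lie on a cycle $W$ of the link graph whose other edges are $Q(t_5,b')$ and, if there is a band on the far side of $b'$, the square in position $t_4$ of that band.

A gadget $\Gamma$ \emph{contains the corner} if its tiles and strands agree with the cycles of the standard system from column $t_3$ to column $t_6$, and $W$ is a cycle of $H(\Gamma)$.
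\end{defn}

\begin{lem}\label{corner}
If $\Gamma$ contains the corner, and $H(\Gamma)$ is loopless and $2$-connected, then some sequence of reductions leads from $\Gamma$ to a terminal gadget that has $E$ or $E'$ as a switch.
\end{lem}

\begin{proof}
The graph $H(\Gamma)$ can be built from $W$ by successively adding ears with distinct ends. Remove these in reverse order, as follows. Starting from an end other than $T$, contract all but the last edge of the ear, and then delete the last edge. When only $W$ remains, contract its edges other than $E$ and $E'$. Each of these operations is a reduction, and none of them changes $T$. We arrive at a gadget $\Gamma^*$ whose only tile is $T$, and whose only switches are $E$ and $E'$.

By symmetry, assume $b'=b+1$. The other switches of $W$ have been flipped, so one strand of $\Gamma^*$ contains the path
\[(t_5,b),\ (t_5,b+1),\ (t_5,b+2),\ (t_5-1,b+2),\ \dots,\ (t_3,b+2).\]
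The first edge of this path belongs to $E$, and the last belongs to $E'$. So every cycle of $\Gamma^*$ is a sum of squares of gaps $b$ and $b'$.

Put $u=c_b$ and $v=c_{b'}$, so $\nu(E)=x^{3+\delta}u$ and $\nu(E')=x^3v$. If Definition~\ref{good}(I) holds, then $\nu(T)=x^3u$ lies outside $\gen{\nu(E)}$ or outside $\gen{\nu(E')}$. Deleting the other switch gives a terminal gadget of type (I).

Suppose \ref{good}(II) holds. Direct the strand as displayed, and orient $T$ in the same sense as the squares. Flipping $E$ subtracts $T+E$ from the strand, and flipping $E'$ subtracts $T+E'$. The difference has voltage $x^3(x^\delta u-v)$, which generates $\nu(\Gamma^*)$. So $\Gamma^*$ is terminal of type (II).
\end{proof}

Combining this with Lemmas~\ref{twice} and~\ref{finish} gives our criterion for a hamiltonian cycle.

\begin{cor}\label{criterion}
If there is a gadget $\Gamma$, such that
\begin{itemize}
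\item $\Gamma$ contains the corner,
\item $H(\Gamma)$ is loopless and $2$-connected, and
\item $\Gamma$ occurs twice at level $\nu(\Gamma)$,
\end{itemize}
then $X$ is hamiltonian.
\end{cor}

\section{The case where a narrow strip generates $K$}\label{Low}

\begin{notation}
Let $Y_0$ consist of all of the rows, the rungs of $Y$ in columns $-1,\dots,9$, and the rungs of gap $0$ in columns $-2$ and $10$.
\end{notation}

\begin{prop}\label{low}
If $\nu(Y_0)=K$, then $X$ is hamiltonian.
\end{prop}

\begin{proof}
Let $C$ be the group generated by the voltages of all squares of $Y$. Then $K/C$ is generated by the voltage of any one row.

\step{1}{The squares in any $13$ consecutive positions generate $C$.}
The group $K=\nu(Y_0)$ is generated by the squares in positions $-2,\dots,9$, together with the rows. The voltage of a row is fixed by $x$. So the group generated by the squares in positions $-2,\dots,10$ contains $(x-1)K$. It is therefore $x$-invariant, so it equals $C$. Now translate.

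\step{2}{Construction of a gadget $\Gamma$ with $\nu(\Gamma)=C$.}
Take the standard system with $w=9$, choosing the parity so that row $n-1$ is single. The tiles of $\Gamma$ are the inner tiles, which lie in columns $1,\dots,19$. Its strands are the parts of the single rows from column $0$ to column $20$. Its switches are those of the skeleton, except the ones in positions $t_0$ and $t_{18}$. Since $\Gamma$ contains every square of $Y$ in positions $t_5,\dots,t_{17}$, we have $\nu(\Gamma)=C$.

If there are two strands, choose one that is not used by $W$, and delete the switches that meet it, one at a time. The link graph is then a grid with one extra vertex adjacent to an entire side, so Lemma~\ref{corner} applies. We obtain a sequence of reductions
\[\Gamma=\Gamma^0,\ \Gamma^1,\ \dots,\ \Gamma^r,\]
in which $\Gamma^r$ is terminal, and only one strand meets the switches whenever a contraction is made. Each $\nu(\Gamma^k)$ contains the voltage of a square of $Y$.

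\step{3}{We may assume $K=C$.}
Let $J=\{20,\dots,m-1\}$. In each seam, choose one square with position in $J$. With the outer pieces, these squares form a system whose link graph is a path. Its switches have voltage in $C$, and one of its cycles is a row. So its preimage in $X_C$ is a connected system, which can be merged into one cycle without disturbing the lifts of the strands. If $K\ne C$, this shows that $\Gamma$ occurs twice at level $C$, and Lemmas~\ref{twice} and~\ref{finish} apply.

\step{4}{Suppose $M$ has index $p$ in $K$, and contains the voltage of some square of $Y$. Then $\Gamma$ occurs once at level $K$ on each of two cycles that direct the strands in the same way, and have different voltages modulo $M$.}
Direct the rows alternately, with the lower row of each band going to the right. Flipping a square of a seam then adds that square to the flow, and flipping a square of a band subtracts it. Flipping the squares chosen in Step~3 merges the outer pieces into a cycle on which $\Gamma$ occurs.

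Here is a second way to obtain such a cycle. Let $j$ be a band, let $j'$ be an adjacent seam, and let $21\le i\le m-2$. Split the outer piece of band $j$ by flipping $Q(i,j)$. Attach both halves across $j'$, by flipping $Q(i-1,j')$ and $Q(i+1,j')$. In every other seam, flip the square in position $20$.

Suppose all of these cycles have the same voltage modulo $M$. The first construction shows that $\nu(Q(i,j'))$ is independent of $i\in J$, modulo $M$, for each seam $j'$. The second then shows that the squares of each adjacent band in positions $21,\dots,m-2$ have this same voltage. So there is some $\kappa\in K/M$ that is the voltage of every square of $Y$ in these positions. There are at least $14$ such positions, so Step~1 implies $(x-1)C\le M$. Hence \emph{every} square of $Y$ has voltage $\kappa$ modulo $M$. By hypothesis, $\kappa=0$. So $K=C\le M$, a contradiction.

\step{5}{Conclusion.}
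A reduction changes the voltages of the two cycles in Step~4 by the same amount. So, for each such $M$, every $\Gamma^k$ occurs once at level $K$, on a cycle whose voltage is not in $M$.

If $\nu(\Gamma^r)=K$, apply part (1) or (3) of Lemma~\ref{finish}. (For (3), let $M$ be the unique maximal subgroup that contains the voltage of the switch.) Otherwise, let $k$ be minimal with $\nu(\Gamma^k)\ne K$. By Lemma~\ref{once}, $\Gamma^k$ occurs twice at level $\nu(\Gamma^k)$. Now apply Lemmas~\ref{twice} and~\ref{finish}.
\end{proof}

\section{The remaining case}\label{High}

When $\nu(Y_0)\ne K$, we create the first copies by giving up a square $D$ that is away from the skeleton. This cuts two rows in every copy. The following lemma chooses $D$ so that these cuts do not obstruct the later steps.

\begin{lem}\label{first}
If $\nu(Y_0)\ne K$, then, after shifting the numbering of the columns, there are a square $D$ of a ladder $\Lambda$, and a subgraph $\Delta$ of $B-E(D)$, such that
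\begin{enumerate}
\item\label{volt} $\nu(\Delta)\ne K$ and $\nu(\Delta\cup D)=K$;
\item\label{squares} $\Delta$ contains all row edges that are not in $D$, and each rung of $\Delta$ is in a square that is contained in $\Delta$;
\item\label{strip} $\Delta$ contains the rungs of $Y$ in columns $0,\dots,8$, and $D$ has no vertex in these columns; and
\item\label{guards} $\Delta$ contains two disjoint squares, called \emph{guards}, of a gap $\Lambda'\ne\Lambda$ that shares a row with $\Lambda$. In this row, a path of $\Delta$ between the guards, and edge-disjoint from them, contains an edge of every square of $\Lambda$ that lies in $\Delta$. Neither guard lies within columns $0,\dots,8$.
\end{enumerate}
\end{lem}

\begin{proof}
Add the missing rungs of $B$ to $Y_0$, one at a time. Complete gap $0$ first, then gaps $1,\dots,n-2$, and then the other ladders. Within a ladder, proceed to the right, so that the rungs present are always consecutive. Let $r$ be the first rung whose addition makes the voltage group equal to $K$, and let $\Delta^-$ be the graph just before $r$ is added. Then $K/\nu(\Delta^-)$ is a nontrivial cyclic group.

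\case{1}{Assume $r$ is in gap $j\ge1$.}
It is in a column $i$ with $10\le i\le m-2$. Take $D=Q(i,j)$ and $\Delta=\Delta^--E(D)$. The guards are $Q(i\pm1,j-1)$.

\case{2}{Assume $r$ is in gap $0$.}
It is in a column $i$ with $11\le i\le m-3$. Let $\Delta^+$ be the union of $\Delta^-$ with the two squares $Q(i\pm1,1)$. If $\nu(\Delta^+)\ne K$, take these squares as the guards, with $D=Q(i,0)$ and $\Delta=\Delta^+-E(D)$.

Otherwise, since $K/\nu(\Delta^-)$ is a cyclic $p$-group, one of the added rungs $r'$ satisfies $\nu(\Delta^-+r')=K$. Let $D$ be a square of gap $1$ that contains $r'$ and lies within columns $i-1,\dots,m-2$. Take $\Delta=\Delta^--E(D)$, with guards $Q(-2,0)$ and $Q(9,0)$.

\case{3}{Assume $r$ is not in $Y$.}
If $r$ was the second rung of its ladder to be added, let $D$ be the square on the first two rungs. Otherwise, let $D$ be the square on $r$ and the next rung to the right. Take $\Delta=\Delta^--E(D)$. Choose a row of $D$, and a gap that meets this row. The guards are the two squares of that gap whose edges in the row are adjacent to the edge of $D$. All rungs of $Y$ are in $\Delta$, and $m\ge40$, so we can shift the numbering to make columns $0,\dots,8$ avoid $D$.

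\medskip
In each case, (\ref{volt}), (\ref{strip}), and (\ref{guards}) follow from the construction. For (\ref{squares}), note that a complete ladder other than $\Lambda$ shares at most one row with $\Lambda$, so it loses at most one square. In an incomplete ladder, apart from any added guards, either no rungs are present, or they form an interval of at least two rungs that does not span a row edge of $D$.
\end{proof}

\begin{prop}\label{high}
If $\nu(Y_0)\ne K$, then $X$ is hamiltonian.
\end{prop}

\begin{proof}
Let $D$, $\Lambda$, and $\Delta$ be as in Lemma~\ref{first}. Take the skeleton with $w=3$, choosing the parity so that $\Lambda$ is not a band. It lies in columns $0,\dots,8$. Let $R$ be the union of the rows, minus the two row edges of $D$, and let $\Delta_0$ be the union of $R$ and the skeleton.

List the other squares of $\Delta$ as $Q_1,\dots,Q_\ell$, with those of $\Lambda$ last. Put $\Delta_k=\Delta_0\cup Q_1\cup\dots\cup Q_k$, so $\Delta_\ell=\Delta$.

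\step{1}{For each $k$, the graph $X_{\nu(\Delta_k)}$ contains at least three disjoint copies of $\Delta_k$, and a connected, spanning system $(F,\Sigma)$, such that $F$ meets each of these copies in the copy of $R$, and $\Sigma$ consists of their skeletons.}
We use downward induction. The rows, the skeleton, and $D$ form a system in $B$, in which $D$ is neither a loop nor a bridge. So the case $k=\ell$ follows from Lemma~\ref{remove}, with $L'=\nu(\Delta)$. There are $|K:L'|\ge p\ge3$ copies.

Assume the statement for $k$. There is nothing to prove if $\nu(\Delta_{k-1})=\nu(\Delta_k)$. Otherwise, replace the switches of the first copy with
\begin{itemize}
\item the square $Q_k$,
\item the two guards, if $Q_k$ is in $\Lambda$, and
\item the squares of the skeleton that are edge-disjoint from these.
\end{itemize}
Every gap has at least three squares in the skeleton, and at most two of them share an edge with $Q_k$. The guards can share edges with the skeleton only in their own gap. So every gap still has a switch other than $Q_k$. Thus the first copy, and hence the whole system, is connected even without $Q_k$. It also follows that $\nu(\Delta_k)$ is generated by $\nu(\Delta_{k-1})$ and the voltages of the system.

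We verify that $Q_k$ is free, by using Observation~\ref{basic}(\ref{free}). If $Q_k$ is not in $\Lambda$, then one of its two rows is not cut by $D$, and this row is the required cycle. If $Q_k$ is in $\Lambda$, take the path between the guards, and close it up with a rung of each guard and an arc of the other row of $\Lambda'$. (That row is not a row of $\Lambda$.)

Apply Lemma~\ref{remove} with $L'=\nu(\Delta_{k-1})$. The other copies lift to at least $2p$ copies of $\Delta_{k-1}$, with $R$ and the skeleton intact. Remove all switches outside these copies, by Observation~\ref{basic}(\ref{discard}). This completes the induction.

\step{2}{There are two types of copies.}
Take $k=0$, and flip the switches of the bands in every copy. Each copy now carries the standard system, except that two different outer pieces have lost one edge each. So $\Delta_0$ becomes a gadget $\Gamma$, whose strands $U$ and $U'$ are these two pieces, and whose tiles are all of the other cycles. It contains the corner.

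Let $H^*$ be the link graph of the standard system, in which $U$ and $U'$ are distinct, nonadjacent vertices. The description in Definition~\ref{standard} shows that $H^*$ is $2$-connected. We will use the elementary fact that identifying a set of vertices of a $2$-connected graph creates no cut vertex, if the complement of the set is connected.

Choose a spanning tree of the link graph of the system in $X_{\nu(\Gamma)}$. In each copy, its edges form a forest in $H^*$ that joins every tile to $U$ or $U'$. Say that the copy is \emph{joined} if this forest is connected, and \emph{separated} otherwise. There are at least three copies, so two have the same type.

\step{3}{We may assume that two copies are joined.}
Suppose two copies are separated. Their tiles form pendant branches of the spanning tree. Remove these branches, and flip the rest of the tree. This shows that $\Gamma$ occurs twice at level $\nu(\Gamma)$. The graph $H(\Gamma)$ is obtained from $H^*$ by identifying $U$ with $U'$. It is loopless and $2$-connected, because $H^*-\{U,U'\}$ is connected. So Corollary~\ref{criterion} applies.

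\step{4}{Conclusion.}
Let $P$ be the path in $H^*$ from $U$ to $U'$ whose interior vertices are in the first column of inner tiles. Let $P_1,\dots,P_h$ be its switches, in order. Let $\Gamma^k$ be the gadget obtained from $\Gamma$ by flipping and then discarding $P_1,\dots,P_k$. Then $\Gamma^h$ contains the corner, and $H(\Gamma^h)=H^*/P$. This graph is loopless and $2$-connected, since $P$ is an induced path and $H^*-V(P)$ is connected. By Corollary~\ref{criterion}, it is enough to prove that $\Gamma^h$ occurs twice at level $\nu(\Gamma^h)$.

Directing the rows alternately gives each $\Gamma^k$ a \emph{standard} direction, for which all switches are coherent. We prove the following statement for $k=0,\dots,h$.
\begin{itemize}
\item[$(*_k)$] The gadget $\Gamma^h$ occurs twice at level $\nu(\Gamma^k)$, inside two disjoint copies of $\Gamma^k$, on a directed cycle $Z$. In each copy, $Z$ gives either both strands the standard direction, or both the reverse.
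\end{itemize}

For $k=0$, replace the part of the spanning tree in each of the two joined copies by a spanning tree of $H^*$ that contains $P$. Direct the cycles of the system so that all switches of the tree are coherent. In each of the two copies, this is the standard direction or its reverse. Now remove the branches formed by the tiles of these copies that are not on $P$, and flip the rest of the tree. This gives $(*_0)$.

Assume $(*_k)$, with $k<h$. We may suppose $\nu(\Gamma^{k+1})\ne\nu(\Gamma^k)$. Form a system from $Z$, the tiles of the first copy of $\Gamma^h$, and all switches of the first copy of $\Gamma^k$. Direct the tiles so that all of these switches are coherent. Flip $P_h$ back. By Observation~\ref{orient}, this splits $Z$ into two cycles, one through each of the resulting strands. Flipping $P_{h-1},\dots,P_{k+1}$ back then detaches the remaining tiles of $\Gamma^k$. So the link graph of this system is $H^*/\{P_1,\dots,P_k\}$, in which $P_{k+1}$ is neither a loop nor a bridge.

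Apply Lemma~\ref{remove} to $P_{k+1}$, with $L'=\nu(\Gamma^{k+1})$, and merge the result into one cycle. The second copy lifts to at least $p$ copies of $\Gamma^{k+1}$, and the strands of $\Gamma^h$ in these copies keep their directions, by Observation~\ref{orient}. Merging the tiles of all but two of them gives $(*_{k+1})$.

Thus $(*_h)$ holds, as required.
\end{proof}

Propositions~\ref{low} and~\ref{high} cover all cases in which $G'$ is not cyclic, so Theorem~\ref{main} is proved.

\end{document}
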